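\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[Congruences for the Rank and the Crank]{Congruences for Dyson's Rank and the Crank\\ Modulo All Powers of an Integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition function, Dyson's rank and the crank have Ramanujan-type congruences modulo every power of a prime $\ell\ge5$. In the theorems of Ono, Ahlgren, Bringmann and Mahlburg the auxiliary prime must be chosen afresh for each power and each statistic. We show that such congruences can be multiplied. Given $t\ge1$ and $L$ prime to $6$, there is one set of primes, of positive density, any $k$ of which give a progression on which the rank and crank polynomials lie in the ideal $(L^k,(z^t-1)^k)$. With a larger, explicit exponent, arbitrary primes not dividing $6tL$ may be used. We obtain congruences mod $L^k$ on progressions $An+B$ with $\log A=o(k\log k)$. We also show that $\log A\gg k$ is necessary, unless the coefficients of the $23$rd power of the eta-function vanish on the whole progression.
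\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $N(m,n)$ and $M(m,n)$ count the partitions of $n$ with rank $m$ \cite{Dy} and with crank $m$ \cite{AG} respectively. We collect these numbers in the \textit{rank and crank polynomials}
$$
R_n(z)=\sum_m N(m,n)z^m,\qquad C_n(z)=\sum_m M(m,n)z^m .
$$
For example, from the table
$$
\begin{array}{lrr}
 & \text{rank} & \text{crank}\\
4 & 3 & 4\\
3+1 & 1 & 0\\
2+2 & 0 & 2\\
2+1+1 & -1 & -2\\
1+1+1+1 & -3 & -4
\end{array}
$$
we read off $R_4(z)=z^3+z+1+z^{-1}+z^{-3}$. With the usual convention $C_1(z)=z-1+z^{-1}$, the generating functions are
\begin{align*}
R(z,q)&=\sum_{n\ge0}R_n(z)q^n=\sum_{n\ge0}\frac{q^{n^2}}{\prod_{j=1}^n(1-zq^j)(1-z^{-1}q^j)},\\
C(z,q)&=\sum_{n\ge0}C_n(z)q^n=\prod_{j\ge1}\frac{1-q^j}{(1-zq^j)(1-z^{-1}q^j)}.
\end{align*}
At $z=1$ both polynomials give the partition number $p(n)$. Reducing them mod $z^t-1$ gives the numbers $N(r,t,n)$ and $M(r,t,n)$ of partitions with rank or crank congruent to $r$ mod $t$. Their derivatives at $z=1$ give the moments
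$$
N_j(n)=\sum_m m^jN(m,n),\qquad M_j(n)=\sum_m m^jM(m,n),
$$
and so also Andrews' smallest parts function $\spt(n)=\frac12(M_2(n)-N_2(n))$; see \cite{An}, \cite{Ga}.

Ramanujan's congruences for $p(n)$ mod $5$, $7$ and $11$ belong to families which cover every power of these primes \cite{Wa}, \cite{At}. For instance
\begin{equation}\label{eq:ram}
p(n)\equiv0\pmod{11^k}\qquad\text{if}\quad 24n\equiv1\pmod{11^k}.
\end{equation}
Ono \cite{On} found congruences for $p(n)$ modulo every prime $\ell\ge5$, and Ahlgren \cite{Ah} modulo every integer prime to $6$. Bringmann and Ono \cite{BO} proved that there are progressions with
\begin{equation}\label{eq:BO}
N(r,t,An+B)\equiv0\pmod{\ell^k}\qquad\text{for all $r$},
\end{equation}
when $(t,2\ell)=1$. Bringmann \cite{Br} treated $t=\ell^m$, and Mahlburg \cite{Ma} did the same for the crank. Rank moments were treated in \cite{BGM}, and general weakly holomorphic forms by Treneer \cite{Tr}.

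These general theorems do not produce a family like \eqref{eq:ram}. Their proofs approximate the generating function mod $\ell^k$ by a cusp form whose weight grows with $k$, and then choose an auxiliary prime $Q$ by the Chebotarev density theorem. Nothing relates the prime found for $\ell^k$ to the one needed for $\ell^{k+1}$, or for another statistic. The proofs are also not constructive, although bounds for $Q$ in some related cases are given in \cite{AFFG}. Garvan \cite{Ga} found the first nontrivial explicit examples of \eqref{eq:BO}, with $t=\ell=11$ and $k=1$.

In this paper we construct families for all moduli. The congruence that we consider is
\begin{equation}\label{eq:main}
R_n(z)\equiv C_n(z)\equiv0\pmod{L^k,\ (z^t-1)^k},
\end{equation}
meaning that both polynomials lie in the ideal of $\Z[z,z^{-1}]$ generated by $L^k$ and $(z^t-1)^k$. It implies
$$
p(n)\equiv N(r,t,n)\equiv M(r,t,n)\equiv N_j(n)\equiv M_j(n)\equiv0\pmod{L^k}
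$$
for all $r$ and all $j<k$. If $k\ge3$ and $L$ is odd, it also implies $\spt(n)\equiv0\pmod{L^k}$.

Let $t\ge1$, and let $L>1$ be prime to $6$. For each prime $\ell\mid L$ let $t_\ell$ be the part of $t$ prime to $\ell$, and choose an odd integer $g_\ell$ with $\ell^{g_\ell}>4t_\ell^2$. Put
$$
D=\prod_{\ell\mid L}\ell^{g_\ell}.
$$

\begin{theorem}\label{thm:main}
There is a set $\mathcal Q$ of primes not dividing $6tL$, of positive density, with the following property. For every $k\ge1$ and all distinct $Q_1,\dots,Q_k\in\mathcal Q$, the congruence \eqref{eq:main} holds whenever
$$
24n-1=D\,(Q_1\cdots Q_k)^3s,\qquad (s,DQ_1\cdots Q_k)=1 .
$$
\end{theorem}

Neither $D$ nor $\mathcal Q$ depends on $k$. Each additional prime contributes one more power of $L$ and one more order of vanishing at the $t$-th roots of unity. There is no restriction on $t$. The restriction on $L$ is necessary, since by Radu \cite{Ra} the function $p(n)$ has no congruence mod $2$ or $3$ on any progression.

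The next theorem is a constructive version, in which no search for primes is needed.

\begin{theorem}\label{thm:explicit}
There is an explicit integer $w$, depending only on $t$, $L$ and $D$, with the following property. For every $k\ge1$ and all distinct primes $Q_1,\dots,Q_k$ not dividing $6tL$, the congruence \eqref{eq:main} holds whenever
$$
24n-1=D\,(Q_1\cdots Q_k)^{2w-1}s,\qquad (s,DQ_1\cdots Q_k)=1 .
$$
\end{theorem}

Consider the case $t=1$ and $L=D=\ell$. Since $(z-1)^{\ell^m}\equiv z^{\ell^m}-1\pmod\ell$, one set of primes gives the theorems of Bringmann and Mahlburg for all parameters at once.

\begin{cor}\label{cor:BM}
Let $\ell\ge5$ be prime. There is a set $\mathcal Q$ of primes, of positive density, such that
$$
N(r,\ell^m,n)\equiv M(r,\ell^m,n)\equiv0\pmod{\ell^{\lfloor k/\ell^m\rfloor}}
$$
for all $r$ and all $m\ge0$, whenever $\ell\,\|\,24n-1$ and $Q^3\,\|\,24n-1$ for $k$ different primes $Q\in\mathcal Q$.
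\end{cor}

In \eqref{eq:ram} the modulus $A$ of the progression satisfies $\log A\asymp k$. Our families come within a logarithm of this. Define $p_{23}(n)$ by $\sum p_{23}(n)q^n=\prod_{j\ge1}(1-q^j)^{23}$.

\begin{theorem}\label{thm:size}
Let $t\ge 1$ and let $L>1$ be prime to $6$.
\begin{enumerate}
\item[(i)] For each $k$ there is a residue class mod $A_k$ on which \eqref{eq:main} holds, with $\log A_k=o(k\log k)$ as $k\to\infty$.
\item[(ii)] Suppose that $k\ge13$ and that \eqref{eq:main} holds for all $n\ge1$ in a residue class mod $A$. Then either $p_{23}(n-1)=0$ for all these $n$, or $L^k\ll A^{24}$ with an absolute constant.
\end{enumerate}
\end{theorem}

We mention the closest earlier results on prime powers. Ahlgren, Bringmann and Lovejoy \cite{ABL} found a family for $\spt(n)$ modulo all powers of $\ell$, using a Hecke relation special to that function. Folsom, Kent and Ono \cite{FKO} showed that $p(n)$ mod $\ell^k$ is governed by a module of bounded rank when $24n-1$ is divisible by a sufficiently high power of $\ell$, depending on $k$. For a fixed holomorphic form, Ono and Taguchi \cite{OT} showed that products of Hecke operators can give growing powers of $2$.

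In our situation the power of $\ell$ in $24n-1$ is fixed, and no single finite-dimensional space is available. The main tool, Theorem \ref{thm:hecke}, is a half-integral weight counterpart of Pan's theorem \cite{Pa} that Hecke operators act locally analytically on overconvergent modular forms, uniformly in the weight. We give an elementary proof which also controls the loss as the weight grows. This control lets us treat all the Taylor coefficients of $R(z,q)$ and $C(z,q)$ together.

In Section \ref{sec:taylor} we convert these Taylor coefficients into modular forms whose level and poles do not depend on the weight. In Section \ref{sec:hecke} we prove the theorem on products of Hecke operators, and in Section \ref{sec:adm} we find primes to which it applies. Theorems \ref{thm:main} and \ref{thm:explicit} are proved in Section \ref{sec:cong}, and Theorem \ref{thm:size} in Section \ref{sec:size}. Section \ref{sec:conclude} records what remains open.

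\section{The Rank and Crank near a Root of Unity}\label{sec:taylor}

In this section $\ell\ge5$ is prime, $\ell\nmid t$, and $g$ is odd with $\ell^g>4t^2$. We put
$$
P=\ell^{g+1},\qquad N=576\,t^2P^2,\qquad \zeta=\exp(\pi i/t).
$$
We write $\ee(x)=\exp(2\pi ix)$, $q=\ee(\tau)$, $z=\ee(u)$, $y=\Im\tau$ and $\delta_q=q\frac{d}{dq}$. A matrix $\gamma$ has entries $a,b,c,d$. Forms of half-integral weight are as in Shimura \cite{Sh}, and $(x)_j=x(x+1)\cdots(x+j-1)$.

We treat the two statistics together. Let $(G_n,\mu)$ be either $(R_n,-\frac32)$ or $(C_n,-\frac12)$. For $r\in\Z$ define $f_\nu(r,n)$ by
\begin{equation}\label{eq:fdef}
\frac{G_n(\zeta^{2r}e^x)}{\zeta^{-r}e^{-x/2}-\zeta^re^{x/2}}=\sum_{\nu\ge-1}f_\nu(r,n)\,x^\nu ,
\end{equation}
and let
\begin{align}
a_\nu(r,n)&=\sum_{0\le j\le(\nu+1)/2}\frac{(-\mu)^j(n-\frac1{24})^j}{j!\,(\nu-j-\frac12)_j}\,f_{\nu-2j}(r,n),\label{eq:adef}\\
F_{\nu,r}(\tau)&=\sum_{\ell^g\,\|\,24n-1}a_\nu(r,n)\,q^{24n-1}.\nonumber
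\end{align}

\begin{prop}\label{prop:modular}
Let $\nu\ge-1$, let $\psi$ be a Dirichlet character mod $2t$, and let
$$
F=\sum_{d\bmod 2t}\overline{\psi}(d)\,F_{\nu,dr}.
$$
Then $F$ is a weakly holomorphic modular form of weight $\nu+\frac12$ on $\Gamma_0(N)$, with character $\psi\leg{12}{\cdot}\leg{-4}{\cdot}^{\nu+1}$. For every $\gamma\in\SL_2(\Z)$ we have
$$
(c\tau+d)^{-\nu-1/2}F(\gamma\tau)=O\bigl(|q|^{-4P^2}\bigr)\qquad(y\to\infty),
$$
and the left side tends to $0$ if $P^2\mid c$.
\end{prop}

Before giving the proof we recall two known results. Define
\begin{align*}
\Phi^C(u,\tau)&=\frac{q^{-1/24}C(z,q)}{z^{-1/2}-z^{1/2}},\\
\Phi^R(u,\tau)&=\frac{q^{-1/24}R(z,q)}{z^{-1/2}-z^{1/2}}\\
&\quad+\frac12\sum_{s\in\Z}\leg{12}{s}\left(\sgn s-\erf\Bigl(\bigl(s+\tfrac{6\Im u}{y}\bigr)\sqrt{\tfrac{\pi y}{6}}\Bigr)\right)z^{-s/2}q^{-s^2/24}.
\end{align*}
Then $\eta\,\Phi^C=-i\eta^3/\vartheta$, where $\vartheta$ is Jacobi's odd theta function. Also $\eta\,\Phi^R$ is Zwegers' completed Appell function $\widehat A_3(u,0;\tau)$. Let $\Phi$ be the function corresponding to $G_n$. For $\gamma\in\SL_2(\R)$ put
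$$
(\Psi\,|\,\gamma)(u,\tau)=(c\tau+d)^{-1/2}\,\ee\Bigl(\frac{-\mu cu^2}{c\tau+d}\Bigr)\Psi\Bigl(\frac{u}{c\tau+d},\gamma\tau\Bigr),
$$
using the principal square root. The transformation laws of $\vartheta$ and of $\widehat A_3$ \cite{Zw} state that
\begin{align}
\Phi\,|\,\gamma&=\varepsilon(\gamma)^{-1}\Phi,\label{eq:mod}\\
\Phi(u+\alpha\tau+\beta,\tau)&=(-1)^{\alpha+\beta}\,\ee\bigl(-\mu(\alpha^2\tau+2\alpha u)\bigr)\Phi(u,\tau),\label{eq:ell}
\end{align}
for $\gamma\in\SL_2(\Z)$ and $\alpha,\beta\in\Z$. Here $\varepsilon$ is the multiplier system of $\eta$. The only singularities of $\Phi$ are simple poles at $u\in\Z\tau+\Z$.

The second result concerns Taylor coefficients. If $\Psi=\sum_{\nu\ge-1}\phi_\nu(\tau)(2\pi iu)^\nu$ with each $\phi_\nu$ holomorphic, define
$$
\DD_\nu\Psi=\sum_{0\le j\le(\nu+1)/2}\frac{(-\mu)^j}{j!\,(\nu-j-\frac12)_j}\,\delta_q^j\phi_{\nu-2j}.
$$
Then for $\gamma\in\SL_2(\R)$
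\begin{align}
\DD_\nu(\Psi\,|\,\gamma)(\tau)&=(c\tau+d)^{-\nu-1/2}(\DD_\nu\Psi)(\gamma\tau),\label{eq:cov}\\
\phi_\nu&=\sum_{0\le j\le(\nu+1)/2}\frac{\mu^j}{j!\,(\nu-2j+\frac12)_j}\,\delta_q^j\DD_{\nu-2j}\Psi.\label{eq:inv}
\end{align}
These are the identities of Eichler and Zagier \cite[\S3]{EZ}, applied to $u\Psi$ in weight $-\frac12$. They are formal identities, rational in the weight, so they hold whenever the denominators are nonzero.

\begin{proof}[Proof of Proposition \ref{prop:modular}]
We proceed in five steps.

\medskip\noindent\textit{Step 1. Torsion points.}
For $X=(\alpha,\beta)\in\frac1t\Z^2$ let
$$
\Phi_X(u,\tau)=\ee\bigl(\mu(\alpha^2\tau+2\alpha u+\alpha\beta)\bigr)\Phi(u+\alpha\tau+\beta,\tau).
$$
From \eqref{eq:mod} and \eqref{eq:ell} we have
\begin{align*}
\Phi_X\,|\,\gamma&=\varepsilon(\gamma)^{-1}\Phi_{X\gamma},\\
\Phi_{X+(\alpha',\beta')}&=(-1)^{\alpha'+\beta'+\alpha'\beta'}\,\ee\bigl(\mu(\alpha\beta'-\alpha'\beta)\bigr)\Phi_X
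\end{align*}
for $\gamma\in\SL_2(\Z)$ and $\alpha',\beta'\in\Z$. Hence $\Phi_X$ depends only on $X$ mod $2t\Z^2$, and it has period $H=24t^2$ in $\tau$. If $y\ge1$, it has no singularity in $0<|u|\le1/(2t)$.

\medskip\noindent\textit{Step 2. Growth.}
We claim that
\begin{equation}\label{eq:growth}
\Phi_X(u,\tau)=O\bigl(|q|^{-1/6}\bigr)\qquad(y\to\infty),
\end{equation}
uniformly in $\Re\tau$ and for $u$ on any fixed circle about $0$ of radius at most $1/(2t)$. We may assume $|\alpha|\le\frac12$. The exponents of $z$ in $G_n$ lie in $[-n,n]$, so $\sum G_n(\ee(u+\beta)q^\alpha)q^n$ is bounded. Thus the meromorphic part of $\Phi_X$ is $O(|q|^\theta)$, where
$$
\theta=\mu\alpha^2+\frac{|\alpha|}2-\frac1{24}\ge-\frac{(6|\alpha|-1)^2}{24}\ge-\frac16 .
$$
For the rank there is also the sum over $s$. Put $\sigma=s+6\alpha$. Apart from a bounded constant, its $s$-th term contributes
\begin{equation}\label{eq:nonhol}
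\left(\sgn s-\erf\Bigl(\bigl(\sigma+\tfrac{6\Im u}{y}\bigr)\sqrt{\tfrac{\pi y}{6}}\Bigr)\right)z^{-\sigma/2}q^{-\sigma^2/24}
\end{equation}
to $\Phi_X$, where $(s,6)=1$. Recall that $1-\erf x\le e^{-x^2}$ for $x\ge0$. If $s\sigma>0$ and $y$ is large, then \eqref{eq:nonhol} is at most $\exp(-\pi\sigma^2y/12+\pi|\sigma u|)$ in absolute value, and these terms have bounded sum. If $s\sigma\le0$, then $s=\pm1$ and $|\sigma|\le2$. This proves \eqref{eq:growth}.

\medskip\noindent\textit{Step 3. Removing the nonholomorphic part.}
Let $U^x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, and define
$$
\Psi_X=\frac1{\ell^g}\sum_{h\bmod\ell^g}\Phi_X\,|\,U^{Hh/\ell^g}-\frac1P\sum_{h\bmod P}\Phi_X\,|\,U^{Hh/P}.
$$
This operation keeps exactly those Fourier modes $\ee(m\Re\tau/H)$ with $\ell^g\,\|\,m$. The term \eqref{eq:nonhol} has $m=-(t\sigma)^2$ with $t\sigma\in\Z$. Since $g$ is odd, it is removed. Hence $\Psi_X$ is meromorphic, and its Laurent coefficients at $u=0$ are holomorphic in $\tau$.

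By \eqref{eq:growth} and Cauchy's formula, these coefficients involve only powers $q^{m/H}$ with $m\ge-4t^2$ and $\ell^g\,\|\,m$. Since $\ell^g>4t^2$, this forces $m>0$. Therefore
\begin{equation}\label{eq:vanish}
\DD_\nu\Psi_X\to0\qquad(y\to\infty).
\end{equation}
From the definitions we also have $F_{\nu,r}(\tau)=(\DD_\nu\Psi_{(0,r/t)})(24\tau)$.

\medskip\noindent\textit{Step 4. The transformation law.}
We claim that
\begin{equation}\label{eq:Psitrans}
\Psi_X\,|\,\gamma=\varepsilon(\gamma)^{-1}\Psi_{X\gamma}\qquad(\gamma\in\Gamma_0(P^2)).
\end{equation}
For $x\in\frac HP\Z$ we have $U^x\gamma=\gamma'U^{d^2x}$, where
$$
\gamma'=\begin{pmatrix}a+cx& b-bcdx-cd^2x^2\\ c& d-cd^2x\end{pmatrix}\in\SL_2(\Z).
$$
Here $\gamma'\equiv\gamma\pmod H$, so $\Phi_{X\gamma'}=\Phi_{X\gamma}$. If $c=0$ then $\gamma'=\gamma$. For fixed $c\ne0$, the explicit formula for $\varepsilon$ \cite[Chapter 4]{Kn} shows that $\varepsilon(\gamma)$ depends only on $\gamma$ mod $24$ and on $d$ modulo the primes dividing $c$. Each of these primes divides $cx$, so $\varepsilon(\gamma')=\varepsilon(\gamma)$. Thus
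$$
\Phi_X\,|\,U^x\,|\,\gamma=\varepsilon(\gamma)^{-1}\Phi_{X\gamma}\,|\,U^{d^2x}.
$$
Multiplication by $d^2$ permutes the residues mod $\ell^g$ and mod $P$, and \eqref{eq:Psitrans} follows.

If also $2t^2\mid c$, then $(0,r/t)\gamma\equiv(0,dr/t)\pmod{2t\Z^2}$. By \eqref{eq:cov}, a matrix $\gamma\in\Gamma_0(N)$ acting in weight $\nu+1$ therefore takes $\eta(24\tau)F_{\nu,r}$ to $\eta(24\tau)F_{\nu,dr}$. Now $F_{\nu,r}$ depends only on $r$ mod $2t$, and $\eta(24\tau)$ has weight $\frac12$, level $576$ and character $\leg{12}{\cdot}$. This gives the transformation law of $F$.

\medskip\noindent\textit{Step 5. The cusps.}
Let $\gamma\in\SL_2(\Z)$ and $x\in\frac HP\Z$. The matrix $PU^x\gamma$ is integral of determinant $P^2$. Hence
$$
U^x\gamma=\gamma_1\begin{pmatrix}a_1&*\\0&a_1^{-1}\end{pmatrix},\qquad\gamma_1\in\SL_2(\Z),\quad0<a_1\le P .
$$
So $\Psi_X\,|\,\gamma$ is a finite linear combination of functions $\Phi_{X\gamma_1}(a_1u,a_1^2\tau+*)$. We apply \eqref{eq:growth}, and then Cauchy's formula in $u$ and in $\tau$, to obtain
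$$
\DD_\nu(\Psi_X\,|\,\gamma)=O\bigl(|q|^{-P^2/6}\bigr).
$$
If $P^2\mid c$, this function tends to $0$ by \eqref{eq:vanish} and \eqref{eq:Psitrans}. Replacing $\tau$ by $24\tau$ multiplies the exponent of growth at a cusp by at most $24$, and it does not change the power of $\ell$ in the denominator of the cusp. The result now follows from \eqref{eq:cov}.
\end{proof}

\section{Products of Hecke Operators}\label{sec:hecke}

We keep $\ell$, $t$, $P$ and $N$ as in Section \ref{sec:taylor}. Let $\OO$ be the localization, at a prime above $\ell$, of the ring generated by the $2t\varphi(2t)$-th roots of unity. Let $v$ be its valuation, with $v(\ell)=1$. Fix an integer $\rho\ge3$ and put
$$
E(\tau)=\left(\frac{\eta(\tau)^{P^2}}{\eta(P^2\tau)}\right)^{2\ell^\rho},\qquad\kappa=\ell^\rho(P^2-1).
$$
Eta-quotients of this kind are used in \cite{AO} and \cite{Tr}. The function $E$ is a modular form of weight $\kappa$ on $\Gamma_0(P^2)$ with trivial character. It has no zeros in the upper half plane, and $E\in1+\ell^\rho q\Z[[q]]$. If $\gamma\in\SL_2(\Z)$ and $P^2\nmid c$, the leading exponent of $q$ in $(c\tau+d)^{-\kappa}E(\gamma\tau)$ is
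\begin{equation}\label{eq:Eorder}
\frac{2\ell^\rho}{24}\left(P^2-\frac{(c,P^2)^2}{P^2}\right)\ge\frac{2\ell^\rho P^2}{25}>4P^2 .
\end{equation}

Let $\chi$ be a Dirichlet character mod $N$ with values in $\OO$. For $\lambda\in\Z$ let
$$
S_\lambda=S_{\lambda+\frac12}(N,\chi)\cap\OO[[q]],
$$
so that $S_\lambda=0$ for $\lambda<0$. This is a free $\OO$-module whose rank is the dimension of the complex space. To see this, multiply by $\Theta=\sum_{n\in\Z} q^{n^2}$, a unit of $\Z[[q]]$. This identifies the complex space with the cusp forms $f$ of weight $\lambda+1$ and the corresponding character for which $f^2/\Theta^2$ is a cusp form. That condition is invariant under $\operatorname{Aut}(\C/\Q(\chi))$, so the claim follows from the case of integral weight.

For a prime $Q\nmid N$ let $T_\lambda$ be the operator on $\OO[[q]]$ which replaces the coefficient $a(n)$ by
\begin{equation}\label{eq:Tdef}
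a(Q^2n)+\chi(Q)\leg{(-1)^\lambda n}{Q}Q^{\lambda-1}a(n)+\chi(Q)^2Q^{2\lambda-1}a(n/Q^2).
\end{equation}
On $S_\lambda$ this is the Hecke operator $T(Q^2)$, so it preserves $S_\lambda$ \cite{Sh}. Define operators $V_j$ by
$$
V_{-1}=0,\qquad V_0=1,\qquad V_{j+1}=T_\lambda V_j-\chi(Q)^2Q^{2\lambda-1}V_{j-1}.
$$
Induction on $j$ using \eqref{eq:Tdef} shows that
\begin{equation}\label{eq:Vj}
\text{if $Q\,\|\,n$, the coefficient of $q^n$ in $V_j\bigl(\textstyle\sum a(m)q^m\bigr)$ is $a(Q^{2j}n)$.}
\end{equation}

Let $\overline S_\lambda$ be the image of $S_\lambda$ in $(\OO/\ell^\rho)[[q]]$. Since $E\equiv1\pmod{\ell^\rho}$, we have $\overline S_{\lambda-\kappa}\subset\overline S_\lambda$. Since $\kappa$ is even and $Q^\kappa\equiv1\pmod{\ell^\rho}$, the operators $T_\lambda$ and $V_j$ mod $\ell^\rho$ depend only on $\lambda$ mod $\kappa$. They therefore act on
$$
Y_\lambda=\overline S_\lambda/\overline S_{\lambda-2\kappa}.
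$$
As with the quotients studied by Jochnowitz \cite{Jo}, the size of $Y_\lambda$ is bounded independently of the weight.

\begin{lemma}\label{lem:size}
Let $\iota=[\SL_2(\Z):\Gamma_0(N)]$. For all $\lambda$ and $\chi$ we have
\begin{equation}\label{eq:Omega}
|Y_\lambda|\le\Omega:=|\OO/\ell^\rho|^{\kappa\iota/6}.
\end{equation}
\end{lemma}

\begin{proof}
The form $E^2$ has $\kappa\iota/6$ zeros on $X_0(N)$, all at cusps. So a cusp form is $E^2$ times a cusp form as soon as $\kappa\iota/6$ of its coefficients at the cusps vanish. Hence $S_\lambda/E^2S_{\lambda-2\kappa}$ has rank at most $\kappa\iota/6$. It is torsion-free because $E$ is a unit of $\OO[[q]]$, and $Y_\lambda$ is its reduction mod $\ell^\rho$.
\end{proof}

We call a prime power $Q^{2j+1}$, with $Q\nmid N$, \textit{admissible} if $V_j$ annihilates $Y_\lambda$ for every $\lambda$ and every $\chi$. This is a condition mod $\ell^\rho$ only. The following theorem turns it into congruences modulo arbitrarily high powers of $\ell$.

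\begin{theorem}\label{thm:hecke}
Let $\lambda\in\Z$, and suppose that $F=\sum a(n)q^n$ satisfies $EF\in S_{\lambda+\kappa}$. If $n$ is exactly divisible by admissible powers of $k\ge1$ different primes, then
$$
v(a(n))\ge\frac{\rho k}3-\max(\lambda,0).
$$
\end{theorem}

For the proof we fix $\lambda$ and $k$, and define
$$
W_i=E^{-i}S_{\lambda+i\kappa}\subset\OO[[q]]\qquad(i\in\Z).
$$
Then $W_i\subset W_{i+1}$, and $W_i\cap\ell^m\OO[[q]]=\ell^mW_i$ for all $m\ge0$. The image of $W_i$ mod $\ell^\rho$ is $\overline S_{\lambda+i\kappa}$. The operator $T_\lambda$ need not preserve $W_i$, but each step up the filtration comes with a factor $\ell^\rho$.

\begin{lemma}\label{lem:filt}
Let $V$ be a polynomial in $T_\lambda$ with coefficients in $\OO$. Then for all $i$
$$
VW_i\subset\sum_{j\ge0}\ell^{\rho j}W_{i+j}+\ell^{\rho k}\OO[[q]].
$$
\end{lemma}

\begin{proof}
The $\OO$-linear operators with this property form an $\OO$-algebra, so we may take $V=T_\lambda$. Let $\OO'=\OO[\ee(1/Q^2)]$. In this ring $Q$ and the quadratic Gauss sum mod $Q$ are units. So the three terms of \eqref{eq:Tdef} are $\OO'$-linear combinations of the substitutions
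$$
q\mapsto\ee(h/Q^2)\,q^{1/Q^2},\qquad q\mapsto\ee(h/Q)\,q,\qquad q\mapsto q^{Q^2}
$$
respectively. For all $m\in\Z$ and $f\in\OO[[q]]$ we thus have
$$
T_{\lambda+m\kappa}f=\sum_\sigma c_\sigma b_\sigma^m f^\sigma .
$$
Here $\sigma$ runs over these substitutions, and $c_\sigma\in\OO'$ and $b_\sigma\in\{1,Q^\kappa,Q^{2\kappa}\}$ do not depend on $m$. Write $b_\sigma E^\sigma/E=1+\ell^\rho x_\sigma$ with $x_\sigma\in\OO'[[q^{1/Q^2}]]$.

Now let $f\in W_i$, and put
$$
\phi(m)=E^{-m}\,T_{\lambda+m\kappa}(E^mf)=\sum_\sigma c_\sigma f^\sigma(1+\ell^\rho x_\sigma)^m\qquad(m\in\Z).
$$
For $m\ge i$ we have $E^mf\in S_{\lambda+m\kappa}$, and so $\phi(m)\in W_m$. Hence the $j$-th forward difference
$$
\Delta^j\phi(i)=\ell^{\rho j}\sum_\sigma c_\sigma f^\sigma(1+\ell^\rho x_\sigma)^ix_\sigma^j
$$
lies in $W_{i+j}$. It is divisible by $\ell^{\rho j}$ over $\OO'$, and hence over $\OO$, so it lies in $\ell^{\rho j}W_{i+j}$. The binomial series for $(1+\ell^\rho x_\sigma)^{-i}$ now gives
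$$
T_\lambda f=\phi(0)\equiv\sum_{j=0}^{k-1}\binom{-i}{j}\Delta^j\phi(i)\pmod{\ell^{\rho k}},
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
Put
$$
\Lambda_i=\sum_{j\ge0}\ell^{\rho j}W_{i+3j}+\ell^{\rho k}\OO[[q]].
$$
Let $V$ be the operator attached to an admissible prime power. We claim that
\begin{equation}\label{eq:lower}
V\Lambda_i\subset\Lambda_{i-2}\qquad\text{for all $i$}.
\end{equation}
Let $f\in W_i$. By Lemma \ref{lem:filt} we have $Vf\equiv\sum_{j\ge0}\ell^{\rho j}f_j\pmod{\ell^{\rho k}}$ with $f_j\in W_{i+j}$. The terms with $j\ge1$ lie in $\Lambda_{i-2}$, because $i+j\le i-2+3j$. Since $V$ annihilates $Y_{\lambda+i\kappa}$, the series $f_0$ is congruent mod $\ell^\rho$ to an element of $W_{i-2}$. Hence
$$
f_0\in W_{i-2}+\ell^\rho W_i\subset\Lambda_{i-2}.
$$
So $VW_i\subset\Lambda_{i-2}$ for every $i$. Since $\ell^{\rho j}\Lambda_{i-2+3j}\subset\Lambda_{i-2}$, this gives \eqref{eq:lower}.

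We have $F\in W_1$. Apply to $F$ the $k$ operators attached to the given prime powers, and call the result $F^*$. By \eqref{eq:Vj}, $a(n)$ is a coefficient of $F^*$. By \eqref{eq:lower}, $F^*\in\Lambda_{1-2k}$. Now $W_{1-2k+3j}=0$ unless $\lambda+(1-2k+3j)\kappa\ge0$. In that case $3j\ge k-\lambda/\kappa$, and since $\rho\le\kappa$ we get $\rho j\ge\rho k/3-\max(\lambda,0)$. The theorem follows.
\end{proof}

\section{Admissible Prime Powers}\label{sec:adm}

We give two sources of admissible prime powers. Both depend on the uniform bound \eqref{eq:Omega}. The first is the periodicity argument that Yang \cite{Ya} used for $p(n)$ in a fixed space of modular forms.

\begin{prop}\label{prop:period}
If $w$ is a positive multiple of $(\Omega^2)!$, then $Q^{2w-1}$ is admissible for every prime $Q\nmid N$.
\end{prop}

\begin{proof}
The map
$$
(f,f')\mapsto\bigl(T_\lambda f-\chi(Q)^2Q^{2\lambda-1}f',\ f\bigr)
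$$
is a permutation of $Y_\lambda\times Y_\lambda$. By Lemma \ref{lem:size} its $w$-th iterate is the identity. This iterate sends $(f,0)$ to $(V_wf,V_{w-1}f)$. Hence $V_{w-1}$ annihilates $Y_\lambda$.
\end{proof}

The second source is Serre's choice of primes whose Frobenius is complex conjugation \cite{Se}. We need a single number field that works for all weights.

Let $\mathcal G$ be the Galois group of the maximal extension of $\Q$ unramified outside $N$ and $\infty$. We use the following finiteness statement.
\begin{quote}
$(*)$ If $\mathcal A$ is a finite commutative ring of $\ell$-power order, then there are only finitely many continuous two-dimensional pseudocharacters $\mathcal G\to\mathcal A$.
\end{quote}
To see this we may assume that $\mathcal A$ is local, with residue field $\mathbb F$. The reduction of a pseudocharacter is the trace of a semisimple representation \cite{Ch}, which can be realized over $\mathbb F$ because $\mathbb F$ is finite. By the Hermite--Minkowski theorem there are finitely many such representations. The same theorem shows that each open subgroup of $\mathcal G$ has only finitely many continuous homomorphisms to $\Z/\ell$. Under this condition Chenevier \cite[\S3]{Ch} proves that the lifts of a residual pseudocharacter are classified by a complete Noetherian local ring. Such a ring has only finitely many local homomorphisms to $\mathcal A$, which gives $(*)$.

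\begin{prop}\label{prop:galois}
There is a finite Galois extension $K/\Q$, unramified outside $N$ and $\infty$, such that $Q^3$ is admissible for every prime $Q\nmid N$ whose Frobenius class in $K$ is the class of complex conjugation.
\end{prop}

\begin{proof}
We must show that $V_1=T_\lambda$ annihilates every $Y_\lambda$. For $\lambda=0,1$ we have $Y_\lambda=\overline S_\lambda\subset\overline S_{\lambda+\kappa}=Y_{\lambda+\kappa}$. So we may assume $\lambda\ge2$.

Let $\widehat\OO$ be the completion of $\OO$. Let $\mathbb T$ be the $\widehat\OO$-algebra generated by the operators $T(Q^2)$, for $Q\nmid N$, on $S_\lambda\otimes\widehat\OO$. These operators are simultaneously diagonalizable, so their systems of eigenvalues embed $\mathbb T$ as a compact subring of a finite product of copies of $\overline\Q_\ell$.

By the Shimura correspondence \cite{Sh}, \cite{Ni}, \cite{Ci}, each system is the system of $T(Q)$-eigenvalues of a cusp form of weight $2\lambda$, level $N$ and character $\chi^2$. By Deligne's theorem \cite[Th\'eor\`eme 6.1]{DS}, it is the system of Frobenius traces of an odd two-dimensional $\ell$-adic representation of $\mathcal G$. Frobenius elements are dense, so the traces of these representations together form a continuous pseudocharacter $\mathcal G\to\mathbb T$. It sends $\mathrm{Frob}_Q$ to $T(Q^2)$ and complex conjugation to $0$.

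Compose it with the map from $\mathbb T$ onto its image in $\operatorname{End}(Y_\lambda)$. This image has at most $\Omega^\Omega$ elements. So only finitely many rings occur, up to isomorphism, as $\lambda$ and $\chi$ vary. By $(*)$ only finitely many pseudocharacters occur. Each is locally constant, so they all factor through one finite quotient $\operatorname{Gal}(K/\Q)$ of $\mathcal G$. For the stated primes they all vanish at $\mathrm{Frob}_Q$.
\end{proof}

\section{Congruences for the Rank and Crank}\label{sec:cong}

We first treat one prime at a time.

\begin{theorem}\label{thm:oneprime}
Let $\ell$, $t$ and $g$ be as in Section \ref{sec:taylor}, and let $h\ge1$. Put $c_0=v(\varphi(2t))$, and take $\rho=15h+3c_0$ in Section \ref{sec:hecke}. Suppose that $\ell^g\,\|\,24n-1$, and that $24n-1$ is exactly divisible by admissible powers of $k\ge1$ different primes. Then
$$
R_n(z)\equiv C_n(z)\equiv0\pmod{\ell^{hk},\ (z^t-1)^{hk}}.
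$$
\end{theorem}

\begin{proof}
We begin by bounding denominators. Since $\ell\ge5$, we have $v(j!)\le(j-1)/4$ for $j\ge1$. So in the numerator and in the denominator of \eqref{eq:fdef}, the coefficient of $x^j$ has valuation at least $-j/4$. If $\zeta^{2r}\ne1$, the constant term of the denominator is a unit, because $\ell\nmid t$. If $\zeta^{2r}=1$, the denominator is
$$
\pm x\sum_{j\ge0}\frac{x^{2j}}{4^j(2j+1)!}.
$$
In both cases it follows that $v(f_\nu(r,n'))\ge-(\nu+1)/4$ for all $n'$.

The rising factorials in \eqref{eq:adef} and \eqref{eq:inv} are products of halves of distinct odd integers between $-1$ and $2\nu-3$. So each denominator in these two formulas has valuation at most
\begin{equation}\label{eq:denom}
v(j!)+v\bigl((2\nu+2)!\bigr)\le\tfrac34(\nu+1).
\end{equation}
Therefore $\ell^{\nu+1}F_{\nu,r}\in\OO[[q]]$.

Let $F$ be as in Proposition \ref{prop:modular}. By that proposition and \eqref{eq:Eorder}, $EF$ is a cusp form. So Theorem \ref{thm:hecke} applies to $\ell^{\nu+1}F$ with $\lambda=\nu$. The sum of the forms $F$ over all $\psi$ is $\varphi(2t)F_{\nu,r}$. Writing $Z=\rho k/3-c_0$, we obtain
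$$
v(a_\nu(r,n))\ge Z-2(\nu+1)\qquad(\nu\ge-1).
$$
Now take the coefficient of $q^{n-1/24}$ in \eqref{eq:inv}, with $\Psi=\Psi_{(0,r/t)}$. By \eqref{eq:denom},
$$
v(f_\nu(r,n))\ge Z-3(\nu+1).
$$
Put $\xi=\zeta^{2r}$ and write $G_n(z)=\sum_mG(m,n)z^m$. Clearing the denominator in \eqref{eq:fdef}, we find that the coefficient of $x^j$ in $G_n(\xi e^x)$ has valuation at least $Z-3(j+1)$. The same is then true of $\sum_mm^j\xi^mG(m,n)$. Since $j!\binom mj$ is a polynomial of degree $j$ in $m$ with integer coefficients,
$$
v\Bigl(\sum_m\binom mj\xi^{m-j}G(m,n)\Bigr)\ge Z-4(j+1).
$$
This sum is the coefficient of $(z-\xi)^j$ in the Taylor expansion of $G_n$ at $\xi$. Our choice of $\rho$ gives $Z\ge5hk$, so the valuation is at least $hk$ for all $j<hk$. Thus $G_n$ lies in the ideal $(\ell^{hk},(z-\xi)^{hk})$ of $\OO[z,z^{-1}]$, for every $t$-th root of unity $\xi$.

Since $\ell\nmid t$, the ideals $(z-\xi)$ are pairwise comaximal. So $G_n$ lies in the ideal $(\ell^{hk},(z^t-1)^{hk})$ of $\OO[z,z^{-1}]$. Finally, $\Z[z,z^{-1}]/(z^t-1)^{hk}$ is a free $\Z$-module. The coordinates of $G_n$ in a basis are integers divisible by $\ell^{hk}$ in $\OO$, and hence in $\Z$.
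\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:explicit}]
Let $t$, $L$ and $D$ be as in Section \ref{sec:intro}, and fix $h\ge1$. We prove both theorems with \eqref{eq:main} replaced by
\begin{equation}\label{eq:mainh}
R_n(z)\equiv C_n(z)\equiv0\pmod{L^{hk},\ (z^t-1)^{hk}},
\end{equation}
where $\mathcal Q$ and $w$ now also depend on $h$. The stated theorems are the case $h=1$.

For each prime $\ell\mid L$ write $t=t_\ell\ell^m$ and $\ell^e\,\|\,L$, and put $h_\ell=\ell^m(e+1)h$. We apply Theorem \ref{thm:oneprime} with the data $(\ell,t_\ell,g_\ell,h_\ell)$. Let $\Omega_\ell$ and $K_\ell$ be the corresponding bound \eqref{eq:Omega} and field of Proposition \ref{prop:galois}.

Let $\mathcal Q$ be the set of primes $Q\nmid6tL$ whose Frobenius class in the compositum of the fields $K_\ell$ is the class of complex conjugation. It has positive density by Chebotarev's theorem. Let
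$$
w=\Bigl(\max_{\ell\mid L}\Omega_\ell^2\Bigr)!\,.
$$
By Propositions \ref{prop:galois} and \ref{prop:period}, the powers $Q_i^3$ in Theorem \ref{thm:main} and the powers $Q_i^{2w-1}$ in Theorem \ref{thm:explicit} are admissible for every $\ell\mid L$.

Put $J=(\ell,z^t-1)$. Then $(z^{t_\ell}-1)^{\ell^m}\in J$. So by Theorem \ref{thm:oneprime} both $R_n$ and $C_n$ lie in
$$
\bigl(\ell^{h_\ell k},(z^{t_\ell}-1)^{h_\ell k}\bigr)\subset J^{(e+1)hk}\subset\bigl(\ell^{ehk},(z^t-1)^{hk}\bigr).
$$
Their images in the free $\Z$-module $\Z[z,z^{-1}]/(z^t-1)^{hk}$ are thus divisible by $\ell^{ehk}$ for each $\ell\mid L$. This gives \eqref{eq:mainh}.
\end{proof}

\section{The Size of the Progressions}\label{sec:size}

\begin{proof}[Proof of Theorem \ref{thm:size}]
(i) Fix $h\ge1$, and let $\mathcal Q$ be the set of primes found for \eqref{eq:mainh}. Let $Q_1,\dots,Q_{k'}$ be its $k'=\lceil k/h\rceil$ smallest elements. Then \eqref{eq:main} holds on the residue class
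$$
24n-1\equiv D(Q_1\cdots Q_{k'})^3\pmod A,\qquad A=DL(Q_1\cdots Q_{k'})^4 .
$$
Since $\mathcal Q$ has positive density, $Q_i\ll i\log(2i)$. Therefore
$$
\log A\le\bigl(\tfrac4h+o(1)\bigr)k\log k .
$$
Let $A_k$ be the least modulus of a class on which \eqref{eq:main} holds. As $h$ is arbitrary, $\log A_k=o(k\log k)$.

(ii) We use the identity of Atkin and Garvan \cite[(5.24)]{AtG}, which is also the starting point for the congruences mod $11$ in \cite{Ga}. For $n\ge1$ it expresses $p_{23}(n-1)$ as a linear combination, with coefficients in $\Q[n]$, of rank and crank moments of order at most $12$. Let $d_0$ be a common denominator of these polynomials. If \eqref{eq:main} holds with $k\ge13$, then $L^k$ divides all these moments. Hence
\begin{equation}\label{eq:p23}
d_0\,p_{23}(n-1)\equiv0\pmod{L^k}.
\end{equation}
The series $\eta(24\tau)^{23}=\sum p_{23}(n-1)q^{24n-1}$ is a cusp form of weight $\frac{23}2$, so $p_{23}(n-1)\ll n^6$ by Hecke's bound.

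The part of this series with $n$ in a given class mod $A$ is a cusp form of the same weight on $\Gamma_1(576(24A)^2)$, a group of index $O(A^4)$. If this part is not zero, the valence formula gives an $n\ll A^4$ in the class with $p_{23}(n-1)\ne0$. Then \eqref{eq:p23} gives $L^k\ll n^6\ll A^{24}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

Theorem \ref{thm:size} does not completely determine the size of the smallest progression. There is a gap between $k$ and $o(k\log k)$. Also, we have not shown that $p_{23}(n-1)$ cannot vanish on a whole progression. This is a question of the same kind as Lehmer's problem for Ramanujan's tau-function, and our lower bound is subject to it.

The exponent $w$ in Theorem \ref{thm:explicit} is explicit but far too large to compute with, and we have not identified a member of any set $\mathcal Q$. So our results give no small numerical examples like those of \cite{Ga}. By Theorem \ref{thm:hecke}, to find such examples for all powers of $\ell$ it is enough to understand the Hecke action on the finite modules $Y_\lambda$. For $t=1$ it should be possible to replace our spaces by the much smaller Hecke-stable spaces $\eta^r(24\tau)M_m(1)$ of \cite{Ga}. The cases $\ell=11$ and $\ell=13$ would be the natural ones to try first.

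\begin{thebibliography}{99}

\bibitem{Ah}
S.~Ahlgren, \textit{Distribution of the partition function modulo composite integers $M$}, Math. Ann. \textbf{318} (2000), 795--803.

\bibitem{ABL}
S.~Ahlgren, K.~Bringmann and J.~Lovejoy, \textit{$\ell$-adic properties of smallest parts functions}, Adv. Math. \textbf{228} (2011), 629--645.

\bibitem{AO}
S.~Ahlgren and K.~Ono, \textit{Congruence properties for the partition function}, Proc. Natl. Acad. Sci. USA \textbf{98} (2001), 12882--12884.

\bibitem{AFFG}
N.~Andersen, H.~Friedlander, J.~Fuller and H.~Goodson, \textit{Effective congruences for mock theta functions}, arXiv:1304.3136.

\bibitem{An}
G.~E.~Andrews, \textit{The number of smallest parts in the partitions of $n$}, J. Reine Angew. Math. \textbf{624} (2008), 133--142.

\bibitem{AG}
G.~E.~Andrews and F.~G.~Garvan, \textit{Dyson's crank of a partition}, Bull. Amer. Math. Soc. (N.S.) \textbf{18} (1988), 167--171.

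\bibitem{At}
A.~O.~L.~Atkin, \textit{Proof of a conjecture of Ramanujan}, Glasgow Math. J. \textbf{8} (1967), 14--32.

\bibitem{AtG}
A.~O.~L.~Atkin and F.~G.~Garvan, \textit{Relations between the ranks and cranks of partitions}, Ramanujan J. \textbf{7} (2003), 343--366.

\bibitem{Br}
K.~Bringmann, \textit{Congruences for Dyson's ranks}, Int. J. Number Theory \textbf{5} (2009), 573--584.

\bibitem{BGM}
K.~Bringmann, F.~G.~Garvan and K.~Mahlburg, \textit{Partition statistics and quasiweak Maass forms}, arXiv:0803.1891.

\bibitem{BO}
K.~Bringmann and K.~Ono, \textit{Dyson's ranks and Maass forms}, Ann. of Math. (2) \textbf{171} (2010), 419--449.

\bibitem{Ch}
G.~Chenevier, \textit{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in ``Automorphic Forms and Galois Representations, Vol.~1,'' Cambridge Univ. Press, 2014, pp.~221--285.

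\bibitem{Ci}
B.~A.~Cipra, \textit{On the Niwa--Shintani theta-kernel lifting of modular forms}, Nagoya Math. J. \textbf{91} (1983), 49--117.

\bibitem{DS}
P.~Deligne and J.-P.~Serre, \textit{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

\bibitem{Dy}
F.~J.~Dyson, \textit{Some guesses in the theory of partitions}, Eureka \textbf{8} (1944), 10--15.

\bibitem{EZ}
M.~Eichler and D.~Zagier, \textit{The Theory of Jacobi Forms}, Birkh\"auser, Boston, 1985.

\bibitem{FKO}
A.~Folsom, Z.~A.~Kent and K.~Ono, \textit{$\ell$-adic properties of the partition function}, Adv. Math. \textbf{229} (2012), 1586--1609.

\bibitem{Ga}
F.~G.~Garvan, \textit{Congruences for Andrews' smallest parts partition function and new congruences for Dyson's rank}, Int. J. Number Theory \textbf{6} (2010), 281--309; arXiv:0710.5793.

\bibitem{Jo}
N.~Jochnowitz, \textit{Congruences between systems of eigenvalues of modular forms}, Trans. Amer. Math. Soc. \textbf{270} (1982), 269--285.

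\bibitem{Kn}
M.~I.~Knopp, \textit{Modular Functions in Analytic Number Theory}, Markham, Chicago, 1970.

\bibitem{Ma}
K.~Mahlburg, \textit{Partition congruences and the Andrews--Garvan--Dyson crank}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005), 15373--15376.

\bibitem{Ni}
S.~Niwa, \textit{Modular forms of half integral weight and the integral of certain theta-functions}, Nagoya Math. J. \textbf{56} (1975), 147--161.

\bibitem{On}
K.~Ono, \textit{Distribution of the partition function modulo $m$}, Ann. of Math. (2) \textbf{151} (2000), 293--307.

\bibitem{OT}
K.~Ono and Y.~Taguchi, \textit{$2$-adic properties of certain modular forms and their applications to arithmetic functions}, Int. J. Number Theory \textbf{1} (2005), 75--101.

\bibitem{Pa}
L.~Pan, \textit{A note on some $p$-adic analytic Hecke actions}, arXiv:2012.11845.

\bibitem{Ra}
C.-S.~Radu, \textit{A proof of Subbarao's conjecture}, J. Reine Angew. Math. \textbf{672} (2012), 161--175.

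\bibitem{Se}
J.-P.~Serre, \textit{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. (2) \textbf{22} (1976), 227--260.

\bibitem{Sh}
G.~Shimura, \textit{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

\bibitem{Tr}
S.~Treneer, \textit{Congruences for the coefficients of weakly holomorphic modular forms}, Proc. London Math. Soc. (3) \textbf{93} (2006), 304--324.

\bibitem{Wa}
G.~N.~Watson, \textit{Ramanujans Vermutung \"uber Zerf\"allungsanzahlen}, J. Reine Angew. Math. \textbf{179} (1938), 97--128.

\bibitem{Ya}
Y.~Yang, \textit{Congruences of the partition function}, Int. Math. Res. Not. (2011), 3261--3288.

\bibitem{Zw}
S.~Zwegers, \textit{Multivariable Appell functions and nonholomorphic Jacobi forms}, Res. Math. Sci. \textbf{6} (2019), Paper No.~16.

\end{thebibliography}

\end{document}
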